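\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Rmbb}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polytope Codes Beyond Planar Networks, and a Counterexample to the Planar Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network coding is considered when one node of unknown location is controlled by an omniscient adversary. Kosut, Tong, and Tse proved that a cut-set bound is the capacity if the network is planar and each internal node has at most two outputs and no more outputs than inputs. They conjectured that the bound is tight for all planar networks. It is shown here that planarity can be replaced by a weaker condition on a routing of the network, which covers every network without a $K_{3,3}$ minor and many with one. The proof uses a Polytope Code that runs in rounds and audits a round in which a check fails. It is also shown that the conjecture is false. Once nodes may have three outputs, there is a planar network whose capacity is below every cut-set bound. Finally, a second example shows that planarity cannot simply be dropped.
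\end{abstract}

\section{Introduction}

When routers are allowed to code, the destination must trust computations that it cannot observe. An adversary that alters any $z$ unit-capacity edges costs exactly $2z$ units of rate \cite{YeungCai}. An adversary that takes over a router controls several edges at once, and the cost depends on the shape of the network around that router. Linear codes are then suboptimal, and no general capacity formula is known.

The main positive result for this problem is due to Kosut, Tong, and Tse \cite[Thm.~2]{KTT}. They introduced Polytope Codes and showed that these achieve a cut-set bound under four conditions:
\begin{itemize}
\item[(P1)] The network is planar.
\item[(P2)] Every internal node has at most two output edges.
\item[(P3)] Every internal node has at least as many input edges as output edges.
\item[(P4)] There is at most one traitor.
\end{itemize}
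They also conjectured that the cut-set bound is tight for all planar networks \cite[Sec.~XI]{KTT}. This leaves two questions. How much of planarity is needed when (P2)--(P4) hold? And is planarity enough by itself? We show that a much weaker condition suffices in the first case, and that the answer to the second question is no.

\subsection{Related Work}

The cut-set bound is known to be loose for some nonplanar networks that violate (P2) and (P3) \cite[Sec.~X]{KTT}. Related difficulties arise when edges have unequal capacities \cite{Kim} and when only some edges are vulnerable \cite{Beemer,Hojny}. The latter problem is as hard as multiple-unicast network coding \cite{Huang}. Node adversaries have also been studied for routing schemes \cite{Che} and for adversaries with a limited view \cite{Sayyari}. We know of no earlier extension of the planar theorem and no earlier resolution of the conjecture.

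Several of our tools come from earlier work. From \cite{KTT} we take the comparison of symbols against others that never reach the destination, the choice of which nodes those other symbols should visit, and the observation that signs of determinants matter in code design. The resampling attack in our converse also appears there in a simpler form. The use of Gram matrices in place of joint types follows Fan, Kosut, and Wagner \cite{Fan}. Spending extra communication on a few rounds in which misbehavior was detected is the idea behind dispute control \cite{Hirt,Liang}, although an acyclic network lacks the feedback that those protocols use. Generic coefficients are chosen as in \cite{KM}.

\subsection{Main Results}

\begin{enumerate}
\item \emph{Tightness beyond planarity:} Under (P2)--(P4), the cut-set bound is the capacity whenever the network has what we call a good routing (Theorem~\ref{thm:main}). This covers all networks without a $K_{3,3}$ minor. It also covers all networks in which the two-output neighbors of the destination cannot reach one another, whatever the rest of the graph looks like (Corollary~\ref{cor:main}). The planar theorem is a special case, and is not used in the proof.
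\item \emph{The planar conjecture is false:} For each $d\ge3$ there are planar networks satisfying (P3) and (P4), with at most $d$ outputs per internal node, whose capacity falls short of every cut-set bound by nearly $d-2$ (Theorem~\ref{thm:loose}). So the number two in (P2) is the exact threshold.
\item \emph{Some substitute for planarity is needed:} There are networks satisfying (P2)--(P4) whose capacity falls short of the cut-set bound of \cite[Thm.~1]{KTT} by nearly $1/2$ (Theorem~\ref{thm:loose}).
\end{enumerate}

Theorem~\ref{thm:main} is stated in Sec.~\ref{sec:thm} and illustrated in Sec.~\ref{sec:example}. The code is described in Sec.~\ref{sec:code}, and the theorem and its corollary are proved in Secs.~\ref{sec:proof} and~\ref{sec:planar}. The counterexamples are in Sec.~\ref{sec:loose}, which can be read directly after Sec.~\ref{sec:cutset}.

\section{Problem Formulation}

We use the model of \cite{KTT}. The network is a directed acyclic graph $(V,E)$ with unit-capacity edges, and parallel edges are allowed. The source $S$ has no inputs, the destination $D$ has no outputs, and the other nodes are \emph{internal}. We assume that every node lies on a path from $S$ to $D$, since other nodes are of no use. The \emph{descendants} of an internal node are the internal nodes that it can reach, itself included. The number of edges into $D$ is $M$.

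A code of block-length $N$ and rate $R$ has $2^{NR}$ messages and places $N$ bits on each edge. The outputs of $S$ are functions of the message, and the outputs of an internal node are functions of its inputs. Up to $s$ internal nodes are \emph{traitors}. They know the code and the message, and may send anything. A rate is achievable if some code lets $D$ recover every message under every attack. The capacity $C$ is the supremum of achievable rates.

\section{Cut-Set Upper Bounds}\label{sec:cutset}

A \emph{cut} is a set $A\subset V$ with $S\in A$ and $D\notin A$.

\begin{theorem}[{\cite[Thm.~1]{KTT}}]\label{thm:cut}
If no edge enters the cut $A$, and $U$ is a set of at most $2s$ internal nodes, then
\[
C\le|\{(i,j)\in E: i\in A\setminus U,\ j\notin A\}|.
\]
\end{theorem}

Let $B$ be the smallest of these bounds. It can be sharpened by allowing edges to enter $A$ \cite[App.~A]{KTT}. To treat such variants together, let $B_0$ be the least maximum flow from $S$ to $D$ that can be left after deleting at most $2s$ internal nodes. We use the term cut-set bound for any bound that counts the edges leaving a cut after discarding outputs of at most $2s$ internal nodes. Every such bound is at least $B_0$.

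The \emph{excess} $\xi(k)$ of an internal node $k$ is its number of inputs minus its number of outputs. Let $\eta(k)$ be the total excess of the descendants of $k$ other than $k$. The cuts in Theorem~\ref{thm:cut} are the complements of the sets $Z\cup\{D\}$, where $Z$ is a set of internal nodes closed under taking descendants. Counting edges shows that such a cut is left by
\begin{equation}\label{eq:count}
M+\sum_{k\in Z}\xi(k)
\end{equation}
edges.

\section{Capacity of a Class of Nonplanar Networks}\label{sec:thm}

Assume (P2) and (P3). A \emph{routing} is a set of $M$ edge-disjoint paths from $S$ to $D$. One exists by (P3), as is seen by tracing back from $D$. Edges on these paths are \emph{routed}, and the others are \emph{spare}. We decompose the spare edges into \emph{spare paths} starting at $S$, with exactly $\xi(k)$ of them ending at each internal node $k$.

An internal node is \emph{heavy} if it has two routed outputs and \emph{light} if it has one. A \emph{segment} is a routed path whose interior nodes are light and whose ends are $S$, $D$, or heavy nodes. It is \emph{final} if it ends at $D$. A path to $D$ is \emph{direct} if each of its interior nodes has one input and one output. A heavy node is \emph{exposed} if one of its two segments is a direct path to $D$.

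A routing is \emph{good} if the following hold:
\begin{itemize}
\item[(R1)] Every heavy node $k$ has $\eta(k)\ge2$.
\item[(R2)] There are no two distinct exposed nodes $t,t'$ such that every routed path from $t$ to $D$, apart from the direct one, passes through $t'$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let a network satisfy (P2)--(P4).
\begin{enumerate}
\item If it has a good routing, then $C=B\ge M-2$.
\item If $B\ne M-2$, then $C=B$. If $B=M-2$, then $C\ge B-1$.
\end{enumerate}
\end{theorem}

Part 2 is essentially the observation sketched in \cite[Sec.~IX-E]{KTT}. We include a proof because the same code handles it. The new content is part 1 and the following consequence.

\begin{corollary}\label{cor:main}
Under (P2)--(P4), $C=B$ in each of these cases:
\begin{enumerate}
\item The underlying undirected graph has no $K_{3,3}$ minor. This includes all planar networks.
\item Among the internal nodes that have two outputs and a direct path to $D$, none can reach another.
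\end{enumerate}
\end{corollary}

\section{An Example: The Centipede Network}\label{sec:example}

The Centipede network contains a path $S\to k_1\to k_2\to k_3\to v$, and each of $k_1,k_2,k_3,v$ has an edge to $D$. Node $v$ has two further inputs from $S$. For $l=1,2,3$ there is a node $i_l$ with two inputs from $S$, one output to $D$, and one output to $k_l$. Contracting $k_1,k_2,k_3$ reveals a $K_{3,3}$, so the network is not planar.

Route two paths through each $i_l$ and on to $D$, and one path through $v$. There are two spare paths, namely $S\to k_1\to k_2\to k_3\to v$ and an edge from $S$ to $v$. This routing is good and $M=7$, so the capacity is $5$. The construction in \cite{KTT} does not apply. It needs a spare path through each $i_l$, and all three would have to use the edge $(k_3,v)$.

The example shows the idea of our code. Suppose that $D$ must decide between $i_1$ and $i_2$. Together they affect four of its seven symbols, and only one spare symbol passes their outputs. We split the block into many rounds. If a check at $k_2$ fails, then for that round only, $k_2$, $k_3$, and $v$ forward everything they received. The destination then sees both spare symbols, which is enough to tell $i_1$ from $i_2$. If no check fails, an argument about inner products shows that the two explanations give the same message.

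\section{The Polytope Code with Audits}\label{sec:code}

Fix a routing and an integer $R\in\{M-3,M-2\}$ with $R\ge1$. Number the spare paths $q=1,2,\ldots$. A \emph{crossing} is an interior node of a final segment that has a spare input. An edge into $D$ is \emph{checked} if its segment contains a crossing; otherwise that segment is direct. We index the coordinates of $\Rmbb^M$ by the edges into $D$, and write $\pi$ for the projection onto the checked coordinates.

\subsection{Construction}

The block consists of $T$ rounds. In each round every edge carries a \emph{packet}, which is a row vector of length $n$.

\emph{1) Routed packets:} A light node forwards its routed packet. A heavy node multiplies its two routed packets by an invertible $2\times2$ matrix with positive rational entries. These steps can be reversed, so the packet on a routed edge $e$ is a linear form $\ell_e$ in the packets entering $D$. This remains true under attack, provided that no routed path starting with $e$ enters the traitor.

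Let $a_o\in\Rmbb^M$ be the change at $D$ caused by adding $1$ on the routed edge $o$. It is nonnegative, and it is positive exactly on the edges that can be reached from $o$ along routed paths. Let $\Acal_i$ be the span of the $a_o$ over the routed outputs $o$ of node $i$. For two such outputs, $\ell_o(a_{o'})$ is $1$ if $o=o'$ and $0$ otherwise. Hence $\dim\Acal_i$ is the number of routed outputs of $i$.

\emph{2) Codebook:} Let $\Ccal\subset\Rmbb^M$ be a rational subspace of dimension $R$. Multiply an integer basis of $\Ccal$ by each matrix $w\in\{1,\ldots,K\}^{R\times n}$, and keep the largest class of products on which $ww^\top$ is constant. This leaves at least $K^{Rn}/(nK^2)^{R^2}$ \emph{codewords} $X$. They are $M\times n$ matrices with columns in $\Ccal$, and they all have the same Gram matrix $XX^\top$. A message is a list of $T$ codewords. In each round the source sends $\ell_e(X)$ on each of its routed edges $e$, so that $D$ receives $X$ if all nodes are honest.

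\emph{3) Spare packets:} The source sends $\Phi_qX$ along spare path $q$, where $\Phi_q$ is a rational linear form on $\Rmbb^M$. A crossing adds its routed packet to each spare packet that it receives. Other nodes forward spare packets unchanged. Let $\psi_q$ be the sum, over the crossings that $q$ enters, of the coordinate of the corresponding final segment. We take
\begin{equation}\label{eq:phi}
\Phi_q=\phi_q-\psi_q,\qquad \phi_q=\eps^q\theta_q,
\end{equation}
where the forms $\theta_q$ and the small number $\eps>0$ are chosen below. With honest nodes, the final value on $q$ is $\phi_qX$.

\emph{4) Audits:} The packet that an edge carries when all nodes are honest is called \emph{nominal} for $X$. The Gram matrix of the nominal inputs of a node does not depend on the codeword. A node \emph{fails} in a round if the Gram matrix of its actual inputs is different from this one.

After receiving the whole block, each internal node \emph{marks} the first round in which it failed, if there is one, and every round marked in a header that it received. It then sends on each output a \emph{header} containing:
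\begin{itemize}
\item the Gram matrix of its inputs in every round,
\item its marked rounds, and its input packets in those rounds,
\item copies of the headers that it received.
\end{itemize}

\emph{5) Rate:} Restrict the entries on edge $e$ to multiples of $1/c_e$ of absolute value at most $c_eK$. The constants $c_e$ are chosen in topological order, so that allowed inputs always give allowed outputs. Similarly, the number of marks in a header is limited by a constant. A malformed transmission is read as a fixed allowed one. The number of bits on an edge is then
\[
Tn(\log K+O(1))+O(T\log(nK))+O(n\log K+\log T).
\]
Letting $T$, then $K$, and then $n$ tend to infinity, the rate approaches $R$.

\subsection{Choice of Parameters}

The parameters are chosen in the following order. At each stage we avoid the zeros of finitely many nonzero polynomials, so a rational choice exists in every nonempty open set.

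\begin{itemize}
\item[(G1)] The matrices at the heavy nodes satisfy two conditions. First, $\ell_e(a_o)\ne0$ whenever a routed path starts with $e$ and ends with $o$. Second, $\pi a_o$ and $\pi a_{o'}$ are independent whenever two edge-disjoint routed paths start with $o$ and $o'$ and end with checked edges. Each condition can be met, since it holds when the matrices are permutations that follow the given paths.
\item[(G2)] For all $i,j$, the space $L=\Ccal\cap(\Acal_i+\Acal_j)$ has dimension $\max\{0,\dim(\Acal_i+\Acal_j)-(M-R)\}$. If $L$ is a line, it lies in none of the finitely many proper subspaces of $\Acal_i+\Acal_j$ that occur in Sec.~\ref{sec:proof}. If $L$ is a plane, it is the graph of an isomorphism between $\Acal_i$ and $\Acal_j$. In that case each nonzero form on $\Acal_i$ that occurs in Sec.~\ref{sec:proof} is independent, as a form on $L$, of each such form on $\Acal_j$.
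\item[(G3)] If $L$ is a line spanned by $\lambda$, then $\Phi_q\lambda$ avoids finitely many values, including $0$. If $L$ is a plane, then the $\Phi_q$ are pairwise independent on $L$, and each $\Phi_q$ and $\theta_q$ is independent of finitely many nonzero forms on $L$. The values and forms are those that occur in Sec.~\ref{sec:proof}, and they depend only on the earlier choices.
\end{itemize}

We choose the $\theta_q$ so that (G3) holds for $\eps=1$. Each condition is polynomial in $\eps$, so (G3) then holds for all small $\eps>0$. Sec.~\ref{sec:four} further restricts the $\theta_q$ to a nonempty open set and takes $\eps$ small.

\subsection{Properties of the Code}

Consider two runs of the code in which $D$ receives exactly the same data. The traitor is $i$ in the first run and $j$ in the second. In a given round, let $X$ and $X'$ be the two codewords, and put $\Delta=X-X'$ and $\bar X=(X+X')/2$. Since $X$ and $X'$ have the same Gram matrix,
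\begin{equation}\label{eq:anti}
\bar X\Delta^\top+\Delta\bar X^\top=0 .
\end{equation}
The first lemma is the rank-one form of the fundamental property of Polytope Codes \cite[Thm.~3]{KTT}.

\begin{lemma}\label{lem:one}
Suppose that $\Delta=\lambda z$ for a nonzero column $\lambda$ and a nonzero row $z$. Then $\bar Xz^\top=0$. If each input of a node differs from its nominal value by a multiple of $z$, and the node does not fail, then its inputs are all nominal for $X$ or all nominal for $X'$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:anti}, the vector $y=\bar Xz^\top$ satisfies $y\lambda^\top+\lambda y^\top=0$, so $y=0$. Write the nominal inputs as $FX$ and the actual inputs as $F\bar X+gz$, where $g$ is a column. Their Gram matrix is $F\bar X\bar X^\top F^\top+\|z\|^2gg^\top$. This is the nominal one only if $g=\pm F\lambda/2$.
\end{IEEEproof}

An internal node is \emph{clear} if it has a path to $D$ that contains neither $i$ nor $j$.

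\begin{lemma}\label{lem:clear}
In every round, the inputs of a clear node have the same Gram matrix in the two runs. If a clear node $k$ ever fails, then in the first round in which it fails, every descendant of $k$ has the same input packets in the two runs.
\end{lemma}
\begin{IEEEproof}
The header of a clear node is copied unchanged to $D$ in both runs, so it is the same in both. This proves the first statement. A node that fails is a proper descendant of the traitor. A clear node $k$ that fails does so in both runs, so it is a proper descendant of both $i$ and $j$. All descendants of $k$ are therefore honest and clear, and they all mark the round in question.
\end{IEEEproof}

A heavy node \emph{touches} a final segment if it can reach the last edge of that segment along routed edges. It touches a spare path if that path enters a crossing on a final segment that the node touches.

\begin{lemma}\label{lem:good}
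Suppose that the routing is good.
\begin{enumerate}
\item For each heavy node $i$, at least two spare paths enter descendants of crossings on final segments touched by $i$. In particular, $i$ touches a spare path.
\item If $I$ is a nonempty set of heavy nodes and $\pi(\sum_{i\in I}\Acal_i)$ has dimension at most one, then there is an exposed node $t$ with $\Acal_i=\Acal_t$ for all $i\in I$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $i'$ be a topologically last heavy node that can be reached from $i$ along routed edges, possibly $i$ itself. Both its segments are final. By (R1), at least two spare paths end at proper descendants of $i'$. Each such end is a descendant of a crossing on one of these two segments.

2) By (G1) and Menger's theorem, a single edge $b$ lies on every routed path from $I$ to a checked edge. Let $I^*$ be the set of heavy nodes that can be reached from $I$, including $I$, along routed paths that avoid $b$. By part 1, each node of $I^*$ has a routed path to a checked edge, and this path must use $b$. So the segment containing $b$ starts at a node $t\in I^*$, and every node of $I^*$ can reach $t$.

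Every other segment that starts in $I^*$ either ends in $I^*$ or is a direct path to $D$. By acyclicity, the second segment of $t$ is direct, so $t$ is exposed. If $I^*$ contained other exposed nodes, then a last one among them would violate (R2) together with $t$. Hence every routed path from $I$ to $D$ contains $t$. This gives $\Acal_i\subseteq\Acal_t$, and both spaces have dimension two.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

An edge from $S$ to $D$ adds one to both $M$ and $B$, and it can be used on its own. So we assume that there are no such edges. If $M\le2$, then $B=0$. Otherwise the cut $V\setminus\{D\}$ gives $B\le M-2$, and \eqref{eq:count} gives $B\ge M-4$. Rate $M-4$ is achieved by sending an MDS code along a routing, because a traitor lies on at most two paths. It remains to show that the code of Sec.~\ref{sec:code} is correct in two situations: for $R=M-3$ when $B\ge M-3$, and for $R=M-2$ when the routing is good.

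Fix two runs as above. It suffices to prove that $\Delta=0$ in every round, since then $D$ can decode by exhaustive search. Let $Y$ be the matrix of packets that $D$ receives in a round. Spare packets never affect routed ones, so the columns of $Y-X$ lie in $\Acal_i$ and those of $Y-X'$ lie in $\Acal_j$. The columns of $\Delta$ therefore lie in $L=\Ccal\cap(\Acal_i+\Acal_j)$. By (G2), and up to exchanging the runs, $L\ne0$ only in the following cases.
\begin{center}
\begin{tabular}{c|c|l|c|c}
Case & $R$ & Traitors & $\dim(\Acal_i+\Acal_j)$ & $\dim L$\\ \hline
1 & $M-3$ & both heavy & 4 & 1\\
2 & $M-2$ & $i$ heavy, $j$ light & 3 & 1\\
3 & $M-2$ & both heavy & 3 & 1\\
4 & $M-2$ & both heavy & 4 & 2
\end{tabular}
\end{center}

If both traitors are heavy, then neither has a spare output or lies inside a final segment. Every crossing is then clear, and the final segment ending with $e$ carries $Y_e$ in both runs. Moreover, the packets on any edge of spare path $q$ differ between the runs by $\Phi_q\Delta$. Lemma~\ref{lem:clear} gives
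\begin{equation}\label{eq:cross}
\ip{Y_e}{\Phi_q\Delta}=0
\end{equation}
whenever $q$ enters a crossing on the segment of $e$.

\subsection{Cases 1 and 2}

Here $\Acal_i\cap\Acal_j=0$. Let $L$ be spanned by $\lambda=u+v$, with $u\in\Acal_i$ and $v\in\Acal_j$. In each round there is a row $z$ with
\[
\Delta=\lambda z,\qquad Y=X-uz=X'+vz .
\]
The errors that the traitors add on their routed outputs are thus multiples of $z$. In the first run, every packet differs from its nominal value by a multiple of $z$, so Lemma~\ref{lem:one} applies at every node. Suppose that $z\ne0$ in some round. There are three possibilities.

\emph{a) There is a routed path from $i$ to $j$.} In Case 1 this also covers a routed path from $j$ to $i$, by symmetry. Let $e=(i,k)$ be the first edge of the path. If every routed path from $e$ to $D$ contained $j$, then $a_e$ would lie in $\Acal_i\cap\Acal_j$. So $k$ is clear. It is not a descendant of $j$, so it never fails in the second run, nor therefore in the first. In the first run the packet on $e$ is
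\[
\ell_e(Y)=\ell_e(X)-\ell_e(u)z=\ell_e(X')+\ell_e(v)z .
\]
The form $\ell_e$ is nonzero on both $\Acal_i$ and $\Acal_j$ by (G1), so $\ell_e(u)$ and $\ell_e(v)$ are nonzero by (G2). The packet is then nominal for neither codeword, which contradicts Lemma~\ref{lem:one}.

\emph{b) Case 1, with no routed path between $i$ and $j$.} Suppose that $\eta(i)=\eta(j)=0$. Then all edges leaving descendants of $i$ or $j$ are routed, so neither node can reach the other. Applying \eqref{eq:count} to their proper descendants, with $U=\{i,j\}$, gives $B\le M-4$. We may therefore assume that $\eta(i)>0$.

Follow a path from $i$ until it first enters a node $k$ that has a spare input, belonging to a spare path $q$. The path up to $k$ is routed; let $e$ be its last edge. Routed paths from $k$ avoid both traitors. So $k$ is clear, and in both runs $e$ carries
\[
\ell_e(Y)=\ell_e(\bar X)+\tfrac12\ell_e(v-u)z .
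\]
Lemmas~\ref{lem:one} and~\ref{lem:clear} now give $\ell_e(v-u)\,(\Phi_q\lambda)\,\|z\|^2=0$. Since $\ell_e$ is nonzero on $\Acal_i$, this contradicts (G2) and (G3).

\emph{c) Case 2, with no routed path from $i$ to $j$.} Let $k$ be any crossing on a final segment touched by $i$, let $e$ be the last edge of that segment, and let $q$ be a spare path entering $k$. The segment avoids $j$, so $k$ is clear. Consider the first run. The routed input of $k$ is $X_e-u_ez$, and $u_e\ne0$ by (G2). The spare input differs from its nominal value for $X'$ by $(\Phi_q\lambda+\gamma)z$, where $\gamma$ does not depend on the forms $\Phi$. By (G3) and Lemma~\ref{lem:one}, $k$ fails in exactly those rounds in which $z\ne0$.

In the first such round, Lemma~\ref{lem:clear} shows that every descendant of every such crossing has the same inputs in both runs. By Lemma~\ref{lem:good}, two spare paths enter these descendants. The light node $j$ has at most one spare output, so one of the two paths, $q'$, uses no output of $j$. On any edge of $q'$, the packets in the two runs differ by $(\Phi_{q'}\lambda+\gamma')z$, where again $\gamma'$ does not depend on the forms $\Phi$. This is nonzero by (G3), a contradiction.

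\subsection{Case 3}

Let $\Delta=\lambda z$ with $z\ne0$. Put $\mu=(Y-X)z^\top\in\Acal_i$ and $\nu=(Y-X')z^\top\in\Acal_j$. Then $\nu-\mu=\|z\|^2\lambda$, and $\mu+\nu=2Yz^\top$ by Lemma~\ref{lem:one}. By \eqref{eq:cross} and (G3), $\pi(Yz^\top)=0$. Hence $\lambda$ lies in the space
\begin{equation}\label{eq:space}
\{\nu-\mu:\ \mu\in\Acal_i,\ \nu\in\Acal_j,\ \pi(\mu+\nu)=0\}.
\end{equation}
Since $\Acal_i\ne\Acal_j$, Lemma~\ref{lem:good} shows that $\pi(\Acal_i+\Acal_j)$ has dimension at least two. The space \eqref{eq:space} therefore has dimension at most $4-2=2$. It is a proper subspace of $\Acal_i+\Acal_j$, which contradicts (G2).

\subsection{Case 4: No Crossing Fails}

Each vector of $L$ is uniquely $u+v$ with $u\in\Acal_i$ and $v\in\Acal_j$. We regard the coordinates $u_e$ and $v_e$ as linear forms on $L$, so that
\begin{equation}\label{eq:Y}
Y_e=X_e-u_e\Delta=X'_e+v_e\Delta=\bar X_e+\tfrac12(v_e-u_e)\Delta .
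\end{equation}
The form $u_e$ is nonzero exactly when $i$ touches the segment of $e$. Because the vectors $a_o$ are nonnegative, a nonempty sum of nonzero forms $u_e$ is nonzero. The same holds for the $v_e$. By (G2), each nonzero sum of the first kind that we use is independent of each nonzero sum of the second kind.

Suppose that some crossing $k$ fails, and consider the first round in which it does. Then $\Delta\ne0$, since otherwise $Y=X$ and all packets are nominal. By Lemma~\ref{lem:clear}, $\Phi_q\Delta=0$ for each spare path $q$ that enters a descendant of $k$. Call a crossing \emph{early} if at least two spare paths enter its descendants. Since the $\Phi_q$ are pairwise independent on the plane $L$, an early crossing never fails.

So there is only one such $q$, and $\Delta=\lambda z$, where $\lambda$ spans the kernel of $\Phi_q$ in $L$. By (G3), none of the nonzero forms below vanishes at $\lambda$.

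Suppose that a segment touched by $i$ or $j$, with last edge $e$, has a crossing on a spare path $q'\ne q$. Then \eqref{eq:cross}, \eqref{eq:Y}, and Lemma~\ref{lem:one} give $(v_e-u_e)(\lambda)\cdot\Phi_{q'}\lambda=0$, which is impossible.

Hence $q$ is the only spare path that $i$ or $j$ touches. By Lemma~\ref{lem:good}, there are early crossings $k_1$ and $k_2$ on $q$ whose segments are touched by $i$ and $j$ respectively. By symmetry, assume that $k_2$ does not precede $k_1$ on $q$. Consider $k_2$ in the first run. Its routed input is not nominal for $X'$, because $v_e(\lambda)\ne0$ for its segment. After the addition at $k_2$, the error in the spare packet is $-\sum u_e(\lambda)z$, summed over the crossings of $q$ up to $k_2$. This is nonzero, so the inputs of $k_2$ are not all nominal for $X$ either. By Lemma~\ref{lem:one} the early crossing $k_2$ fails, a contradiction.

\subsection{Case 4: The Codewords Agree}\label{sec:four}

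We now know that no crossing fails in either run. Fix a linear map $P:\Rmbb^M\to\Rmbb^2$ with kernel $\Ccal$, and use $Pu=-Pv$ as coordinates on $L$. For forms $\alpha,\beta$ on $L$, let $[\alpha,\beta]$ be their determinant in these coordinates, and let $G(\alpha,\beta)=\ip{\alpha\Delta}{\beta\Delta}$. Then $G$ is positive semidefinite, and we must show that it is zero.

By \eqref{eq:anti}, the expression $\ip{\alpha\bar X}{\beta\Delta}$ is antisymmetric in the forms $\alpha,\beta$ on $\Rmbb^M$. It vanishes when $\beta$ is zero on $L$. So it depends only on the restrictions to $L$, and it equals $\omega[\alpha,\beta]$ for some real $\omega$.

Let $u_q=\psi_q(u)$ and $v_q=\psi_q(v)$. The final value on $q$ is $\phi_qX-u_q\Delta$ in the first run and $\phi_qX'+v_q\Delta$ in the second. It is a fixed linear combination of the inputs of the last crossing on $q$, if there is one, so its norm is nominal. Expanding the two norms gives
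\begin{align}
G(u_q,u_q)&=G(\phi_q,u_q)+2\omega[\phi_q,u_q],\label{eq:u}\\
G(v_q,v_q)&=G(\phi_q,v_q)-2\omega[\phi_q,v_q].\label{eq:v}
\end{align}
Let $q$ enter a crossing on the segment of $e$. Expanding $\|Y_e\|^2=\|X_e\|^2$ and \eqref{eq:cross} with the help of \eqref{eq:Y} gives
\begin{align}
2\omega[u_e,v_e]&=G(u_e,v_e),\label{eq:norm}\\
2\omega[u_e+v_e,\Phi_q]&=G(u_e-v_e,\Phi_q).\label{eq:ip}
\end{align}
These equations are homogeneous in $(G,\omega)$ and do not involve $n$, $K$, or $T$. We show that for small $\eps$ they have no solution with $G$ positive semidefinite and nonzero. Suppose otherwise, and take solutions with $\operatorname{tr}G=1$ along a sequence $\eps\to0$.

By Lemma~\ref{lem:good}, some $u_q$ and some $v_{q'}$ are nonzero, and these two forms are independent. If $\omega$ were bounded along a subsequence, then \eqref{eq:u} and \eqref{eq:v} would force $G\to0$. Hence $|\omega|\to\infty$.

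It follows from \eqref{eq:norm} that $u_e=0$ or $v_e=0$ for each checked $e$. On $L$ we have $\Phi_q\to-(u_q+v_q)$, so \eqref{eq:ip} gives $[u_e+v_e,u_q+v_q]=0$. If $u_q$ and $v_q$ were both nonzero, their sum would be nonzero and parallel both to some $u_e\ne0$ and to some $v_{e'}\ne0$, which is impossible. So for each spare path $q$ touched by $i$ or $j$, exactly one of $u_q,v_q$ is nonzero. Call it $h_q$. Every $u_e$ and $v_e$ whose segment has a crossing on $q$ is a multiple of $h_q$. Now \eqref{eq:u} and \eqref{eq:v} give
\begin{equation}\label{eq:asym}
G(h_q,h_q)=(2+o(1))\,\sigma_q\,\eps^q\omega,
\end{equation}
where $\sigma_q=[\theta_q,u_q]$ if $h_q=u_q$, and $\sigma_q=-[\theta_q,v_q]$ if $h_q=v_q$. By (G3), $\sigma_q\ne0$.

\emph{a) At least three spare paths are touched.} Take $q_1<q_2<q_3$ among them, and let $g_1,g_2,g_3$ be the corresponding values of \eqref{eq:asym}. Then $g_2/g_1\to0$ and $g_3/g_2\to0$. If $h_{q_2}$ and $h_{q_3}$ are parallel, then $g_3/g_2$ is a nonzero constant. If they are not, then $h_{q_1}$ is a combination of them, and $g_1=O(g_2+g_3)$. Either way we have a contradiction.

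\emph{b) Exactly two spare paths are touched.} Say that $i$ touches only $q$ and $j$ touches only $q'$. All checked $u_e$ are multiples of $u_q$, so $\pi\Acal_i$ has dimension one, and likewise for $\pi\Acal_j$. By Lemma~\ref{lem:good}, $\Acal_i=\Acal_t$ and $\Acal_j=\Acal_{t'}$ for exposed nodes $t,t'$. We show that the $\theta_q$ can be chosen so that $\sigma_q>0>\sigma_{q'}$ for every such pair. Then \eqref{eq:asym} makes one of $G(h_q,h_q)$ and $G(h_{q'},h_{q'})$ negative, which completes the proof.

For an exposed node $t$, let $e_t$ be the last edge of its direct segment, let $a^t$ be the unit vector at $e_t$, and let $b^t=a_o$ for its other output $o$. Put $d_t=\det(Pa^t,Pb^t)$, which is nonzero because $\Ccal\cap\Acal_t=0$. For each spare path $q$, define
\[
\theta^0_q(y)=\sum_{t\text{ exposed},\ t\text{ touches }q}\operatorname{sign}(d_t)\,y_{e_t}.
\]
If a vector of $\Acal_{t'}$ is nonzero at $e_{t''}$, then $t'$ can reach $t''$ along routed edges, and so it touches everything that $t''$ touches. For our pair, $t'$ does not touch $q$, so $\theta_q^0$ vanishes on $\Acal_{t'}$.

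Write $u=\alpha a^t+\beta b^t$, where $\alpha,\beta$ are forms on $L$. Then $[\alpha,\beta]=1/d_t$. Also $u_q=\psi_q(b^t)\beta$ with $\psi_q(b^t)>0$, and on $L$ we have $\theta^0_q=\operatorname{sign}(d_t)\alpha+\theta^0_q(b^t)\beta$. Thus
\[
[\theta^0_q,u_q]=\psi_q(b^t)/|d_t|>0 .
\]
Replacing $Pu$ by $Pv=-Pu$ does not change a $2\times2$ determinant, so the same calculation gives $[\theta^0_{q'},v_{q'}]>0$. These are finitely many strict inequalities, and they continue to hold for all $\theta_q$ close enough to $\theta_q^0$.

\section{Proof of Corollary~\ref{cor:main}}\label{sec:planar}

As before, we may assume that no edge joins $S$ to $D$. By Theorem~\ref{thm:main}, we may also assume that $B=M-2\ge1$, and it suffices to find a good routing.

\subsection{Satisfying (R1)}

Every two-output internal node has $\eta\ge1$. Otherwise a last two-output node $t$ among its descendants has two direct paths to $D$. Let $Z$ consist of the interior nodes of these paths. The corresponding cut has $M\ge3$ edges, all leaving internal nodes, and two of them leave $t$. This gives $B\le M-3$.

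For a node $v$, let $\Gamma_v$ be the set of two-output nodes with $\eta=1$ whose only proper descendant of positive excess is $v$. Of any two nodes in $\Gamma_v$, one can reach the other. Otherwise \eqref{eq:count}, applied to their proper descendants, gives $B\le M+1-4$.

From here on we replace each node with one input and one output by a single edge. This preserves the two facts above and creates no $K_{3,3}$ minor. Every internal node now has at least two inputs, and direct paths are single edges.

If $\Gamma_v\ne\emptyset$, call $\Gamma_v\cup\{v\}$ a \emph{chain}, and call its first node the \emph{head}. A chain consists exactly of the descendants of its head. Its other nodes have two inputs each, $v$ has a single output, which goes to $D$, and distinct chains are disjoint. Each chain has a path through all its nodes. Deleting the edges of these paths preserves (P3), so some routing avoids them. No node of a chain is heavy in such a routing, so (R1) holds. In case 2 of the corollary, (R2) is automatic, and we are done.

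\subsection{Networks Without a $K_{3,3}$ Minor}

Let $\Tcal$ be the set of two-output nodes that have $\eta\ge2$ and an edge to $D$. Call the other output of such a node its \emph{second edge}. We find a routing that avoids both the chain paths and the second edges. It has no exposed nodes, so it is good.

Call an edge that enters a chain from outside, at a node other than the head, a \emph{side edge}. No second edge is a side edge, since the node it leaves has $\eta\ge2$. Once the chain paths are deleted, each side edge, and the remaining output of each head, continues to $D$ along a path of its own. So we form an auxiliary network as follows. Replace each chain by its head, with one edge to $D$, and redirect the side edges to $D$. This network has $M$ edges into $D$, and the excess of a head in it equals the total excess of the original chain. We need a flow of value $M$ in it that avoids the second edges.

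Suppose that there is none. Take a maximum integer flow avoiding the second edges and a corresponding minimum cut $A$. Let $Z$ be the set of internal nodes outside $A$. For $Z'\subseteq Z$, define the following quantities in the auxiliary network:
\begin{itemize}
\item $f$ is the number of second edges from $A$ to $Z'$,
\item $b$ is the number of edges from $Z'$ to $A$,
\item $x$ is the total excess of $Z'$.
\end{itemize}
With $Z'=Z$, the capacity of the cut is $M+b+x-f$, so $f>b+x$.

Now consider the undirected graph obtained from the network by contracting each chain to its head. The three quantities add over the connected components of its subgraph on $Z$. Fix a component $Z'$ with $f>b+x$, and let $c$ be the number of chains with heads in $A$ that receive a side edge from $Z'$.

Consider these $c$ heads and the $f$ nodes of $\Tcal\cap A$ whose second edges enter $Z'$. Each of them is adjacent to $Z'$ and to $D$. Its edge to $D$ is saturated, so a flow path from $S$ reaches it inside $A$. This path passes through no other head or node of $\Tcal$, because the only usable output of such a node goes to $D$. If $f+c\ge3$, then three of these nodes form one side of a $K_{3,3}$ minor. The other side consists of $Z'$, $D$, and the union of the three paths from $S$ without their ends. Hence $f+c\le2$.

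Suppose that $b=0$, and take $t\in\Tcal\cap A$ whose second edge enters $Z'$. The excess that $t$ can reach lies in $Z'$, apart from one unit in each of the $c$ chains. So $2\le\eta(t)\le x+c$. This gives $f\le2-c\le x$, a contradiction.

Therefore $b\ge1$, which forces $f=2$, $b=1$, and $c=x=0$. Let $t_1,t_2\in A$ be the two nodes whose second edges enter $Z'$. The set $Z'$ contains no chain, and just one edge leaves it other than edges to $D$. Let this edge enter $k$. Every node of $Z'$ has two outputs and no excess, and it has $\eta\ge1$, so it can reach $k$.

Node $k$ has another input, which comes neither from $Z'$ nor from $t_1$ or $t_2$. Take directed paths from $S$ to $t_1$, to $t_2$, and to $k$ through this other input. By acyclicity they avoid $Z'$, and none of them passes through $t_1$, $t_2$, or $k$ before its end. They are also disjoint, except at $k$, from a directed path from $k$ to $D$. We again obtain a $K_{3,3}$ minor. One side consists of $t_1$, $t_2$, and the path from $k$ without $D$. The other consists of $Z'$, $D$, and the union of the three paths from $S$ without their ends. This contradiction proves the corollary.

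\section{Looseness of the Cut-Set Bound}\label{sec:loose}

\begin{theorem}\label{thm:loose}
Let $\delta>0$ and $s=1$.
\begin{enumerate}
\item For each $d\ge3$ there is a planar network satisfying (P3), in which every internal node has at most $d$ outputs, such that $B=B_0$ and $C\le B_0-(d-2)+\delta$.
\item There is a network satisfying (P2) and (P3) such that $C\le B-\frac12+\delta$.
\end{enumerate}
\end{theorem}

Both examples rest on the same difficulty. The network has enough spare capacity to route around a few bad nodes. But it has too little redundancy for nearby nodes to notice that a particular input is being jammed.

\subsection{Two Grid Networks}

A \emph{grid} with $p$ rows and $m$ columns has nodes $(r,c)$, with edges from $(r,c)$ to $(r,c+1)$ and to $(r+1,c)$ whenever these exist. Each node $(r,1)$ has an input from $S$, and each node $(p,c)$ has an output to $D$. Each top node $(1,c)$ has one more input, called the \emph{feed} of column $c$. Fix an integer $t\ge2$.

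\emph{The first network} has $p=2d$ and $m=dt^2$. There are $t^2$ \emph{supply nodes}. Each has $d$ inputs from $S$ and provides the feeds of $d$ consecutive columns. The network is planar, as is seen by placing $S$ above and to the left of the grid and $D$ below it. It satisfies (P3), and $M=dt^2$.

Delete any two internal nodes, and give up the at most two columns that contain a deleted grid node. If two supply nodes were deleted, then $2d$ columns have lost their feeds and all $2d$ rows are intact. If one was deleted, then at most $d$ columns have lost their feeds and at least $2d-1$ rows are intact. In either case each such column can be served from its own intact row. So $B_0\ge M-2$. Since $B_0\le B\le M-2$, we have $B=B_0=M-2$.

\emph{The second network} has $p=2$ and $m=t^2$. For each column $c$ there are three more nodes $i_c,j_c,k_c$. Each of $i_c$ and $j_c$ has two inputs from $S$, one output to $D$, and one output to $k_c$. Node $k_c$ has one output to $D$ and provides the feed of column $c$. This network satisfies (P2) and (P3), and $M=4t^2$.

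Only the two nodes in the last column have positive excess. Consider a set $Z$ as in \eqref{eq:count}.
\begin{itemize}
\item If $Z$ contains both, then at least $M+2-4$ edges of the cut remain after discarding two nodes.
\item If $Z$ contains one, then it is a final stretch of the bottom row. At most one internal node has two edges in the cut, so at least $M+1-3$ edges remain.
\item If $Z$ contains neither, then it is empty, and $M-2$ edges remain.
\end{itemize}
Hence $B=M-2$.

\subsection{Proof of Theorem~\ref{thm:loose}}

We treat the two networks together. In the first, a \emph{port} is the set of $w=d$ outputs of a supply node. In the second, a port is a single edge $(i_c,k_c)$ or $(j_c,k_c)$, and $w=1$. Divide the columns into $t$ consecutive \emph{windows} of $m/t$ columns each. A window is fed by $h$ ports, where $h=t$ in the first network and $h=2t$ in the second. Put $\rho=m/(th)$, which equals $d$ and $1/2$ respectively. Put $\kappa=0$ for the first network and $\kappa=2$ for the second.

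Take any code of rate $R=M-\Lambda$ that defeats one traitor. Let the message $W$ be uniform, and normalize entropies by the block-length. For a given window, define the following values under honest operation. Let $Z$ be the values on the $p$ row edges that enter it, let $F=(F_1,\ldots,F_h)$ be the values on its ports, and let $Y$ be the values that its columns deliver to $D$. Then $Y$ is a function of $(Z,F)$. Let $Q_a$ consist of $Z$ and all the $F_{a'}$ with $a'\ne a$.

\emph{1) Jamming one port:} We claim that for every window and every port $a$,
\begin{equation}\label{eq:jam}
\Lambda\ge\kappa+H(Y|Q_a).
\end{equation}
Let the node that sends on port $a$ be the traitor. It replaces $F_a$ with a fresh sample from the conditional law of $F_a$ given $Q_a$. This does not affect $Q_a$. Let $\tilde Y$ be the resulting output of the window. Since $Q_a$ is a function of $W$, we have $H(\tilde Y|W)=H(Y|Q_a)$.

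Let $O$ be the list of values entering $D$. In the second network, where the port is $(i_c,k_c)$ say, we omit from $O$ the edges $(i_c,D)$ and $(k_c,D)$. Then $O$ determines $W$. For the first network this is just the decoding requirement. For the second, suppose that message $w_1$ with port value $f_1$ and message $w_2$ with port value $f_2$ give the same $O$. Compare the following two attacks.
\begin{itemize}
\item The message is $w_1$ and $i_c$ is the traitor. It sends $f_1$ to $k_c$, and it sends to $D$ its honest value for $w_2$.
\item The message is $w_2$ and $k_c$ is the traitor. It computes its feed as if it had received $f_2$ from $i_c$, and it sends to $D$ what it sends in the first attack.
\end{itemize}
The destination sees the same values in both, so $w_1=w_2$. In both networks, therefore,
\[
R=H(O)-H(O|W)\le M-\kappa-H(\tilde Y|W),
\]
which proves \eqref{eq:jam}.

\emph{2) Choosing a window:} The message is determined by the $p$ row edges leaving $S$, all the ports, and, in the second network, the edges from the $i_c$ and $j_c$ to $D$. These have total capacity $M+p$. Apply the chain rule to them, starting with the row edges and taking the windows in order. The value $Z$ of a window is a function of the variables that precede it. So the sum over the windows of $hw-H(F|Z)$ is at most $\Lambda+p$. Fix a window in which this term is at most $(\Lambda+p)/t$. For each of its ports,
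\begin{equation}\label{eq:free}
H(F_a|Q_a)\ge H(F|Z)-(h-1)w\ge w-\frac{\Lambda+p}{t}.
\end{equation}

\emph{3) Choosing a port:} The $M$ edges into $D$ have joint entropy $M-\Lambda$. Hence $H(Y)\ge m/t-\Lambda$, and so $H(Y|Z)\ge h\rho-\Lambda-p$. By the chain rule,
\[
\sum_{a=1}^hH(F_a|Y,Q_a)\le H(F|Y,Z)=H(F|Z)-H(Y|Z)\le h(w-\rho)+\Lambda+p .
\]
Since $h\ge t$, some port has $H(F_a|Y,Q_a)\le w-\rho+(\Lambda+p)/t$. For this port, \eqref{eq:free} gives
\[
H(Y|Q_a)=H(F_a|Q_a)-H(F_a|Y,Q_a)\ge\rho-\frac{2(\Lambda+p)}{t}.
\]

Substituting in \eqref{eq:jam} yields $\Lambda\ge((\kappa+\rho)t-2p)/(t+2)$. For the two networks this reads
\[
C\le M-\frac{d(t-4)}{t+2}\qquad\text{and}\qquad C\le M-\frac{5t-8}{2t+4}.
\]
Letting $t\to\infty$ proves the theorem. With $d=3$ and $t=17$, both bounds are already below $M-2$.

\subsection{Conditions (P3) and (P4)}

Two small planar networks show that the remaining conditions also cannot be dropped from the statement $C=B$. Unlike the first grid network, they are accounted for by the sharper bound of \cite[App.~A]{KTT}.

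For (P3), let $s=1$. Node $i$ has two inputs from $S$, and outputs to $D$ and $k$. Node $k$ has outputs to $D$ and $j$. Node $j$ has another input from $S$ and two outputs to $D$. A cut in Theorem~\ref{thm:cut} is either crossed by the edge $(S,j)$ or equal to $V\setminus\{D\}$, and it follows that $B=1$. However, under message $w_1$ a traitor $i$ can send its values for $w_2$. Under $w_2$, a traitor $j$ can reproduce what it sent in that first attack. So $C=0$.

For (P4), let $s=2$. Take a path $k_1\to k_2\to k_3\to k_4\to v$ in which every node has an edge to $D$, and add an edge $(S,v)$. Add nodes $i_1,i_2,i_3$ with outputs to $\{k_1\}$, $\{k_1,k_2\}$, and $\{k_3,k_4\}$ respectively, each having as many inputs from $S$ as it has outputs. A cut in Theorem~\ref{thm:cut} is either crossed by $(S,v)$ or equal to $V\setminus\{D\}$, and again $B=1$. Under $w_1$, let $i_1$ and $v$ act as if $S$ had sent $w_2$. Under $w_2$, let $i_2$ and $i_3$ act as if $S$ had sent $w_1$. The destination sees the same values, so $C=0$.

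\section{Conclusion}

For networks with two outputs per node, no more outputs than inputs, and one traitor, planarity matters only because it guarantees a suitable routing. A good routing is enough for the cut-set bound to be tight, and many nonplanar networks have one. On the other hand, planarity alone does not make any cut-set bound tight, and none of the four conditions of the planar theorem can simply be removed.

We have not shown that a good routing is necessary for tightness. When $B=M-2$ and no good routing exists, Theorem~\ref{thm:main} places the capacity between $M-3$ and $M-2$, and Theorem~\ref{thm:loose} shows that it can be below the upper end. Its exact value in that case remains open.

\begin{thebibliography}{12}

\bibitem{KTT} O.~Kosut, L.~Tong, and D.~Tse, ``Polytope codes against adversaries in networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014. Theorem and section numbers refer to the 2011 version, arXiv:1112.3307.

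\bibitem{YeungCai} R.~W. Yeung and N.~Cai, ``Network error correction,'' Parts I and II, \emph{Commun. Inf. Syst.}, vol.~6, no.~1, 2006.

\bibitem{Kim} S.~Kim, T.~Ho, M.~Effros, and A.~S. Avestimehr, ``Network error correction with unequal link capacities,'' arXiv:1011.3870, 2010.

\bibitem{Beemer} A.~Beemer, A.~B. K{\i}l{\i}\c{c}, and A.~Ravagnani, ``Network decoding,'' arXiv:2205.14655, 2022.

\bibitem{Hojny} C.~Hojny, A.~B. K{\i}l{\i}\c{c}, S.~Kurz, and A.~Ravagnani, ``Capacity of non-separable networks with restricted adversaries,'' arXiv:2603.08246, 2026.

\bibitem{Huang} W.~Huang, M.~Langberg, and J.~Kliewer, ``Connecting multiple-unicast and network error correction: Reduction and unachievability,'' arXiv:1504.04930, 2015.

\bibitem{Che} P.~H. Che, M.~Chen, T.~Ho, S.~Jaggi, and M.~Langberg, ``Routing for security in networks with adversarial nodes,'' arXiv:1303.0141, 2013.

\bibitem{Sayyari} R.~Sayyari and M.~Langberg, ``Secret key-distribution over networks with node-based adversarial errors,'' arXiv:2606.19305, 2026.

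\bibitem{Fan} X.~Fan, O.~Kosut, and A.~B. Wagner, ``Variable packet-error coding,'' arXiv:1608.01408, 2016.

\bibitem{Hirt} Z.~Beerliov\'a-Trub\'{\i}niov\'a and M.~Hirt, ``Efficient multi-party computation with dispute control,'' in \emph{Proc. Theory of Cryptography Conference}, 2006.

\bibitem{Liang} G.~Liang and N.~Vaidya, ``Byzantine broadcast in point-to-point networks using local linear coding,'' arXiv:1106.1845, 2011.

\bibitem{KM} R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\end{thebibliography}

\end{document}
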